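\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\W}[1]{\mathsf{W}[#1]}
\DeclareRobustCommand{\Clique}{\textnormal{\textsc{Clique}}}
\DeclareRobustCommand{\SetCover}{\textnormal{\textsc{SetCover}}}
\DeclareRobustCommand{\MMSA}{\textnormal{\textsc{MMSA}}}
\title{Tight FPT Approximability for Bounded-Depth $k$-\MMSA{}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $t$ and $\varepsilon>0$, the parameterized minimum monotone satisfying assignment problem on circuits of depth $t$ has an FPT $n^{\varepsilon}$-approximation. Here $n$ is the size of the circuit and the parameter $k$ is the promised weight. Depth two is $k$-\SetCover{}, depth four contains the minimization version of Label Cover, and the exact problem is $\W{t}$-complete for even $t$. The $1/k$ in the exponent of the hardness factor for $k$-\SetCover{} was recently removed (Guruswami and Ren, 2026; Lin and Zheng, 2026). Our algorithm shows that the same loss in the known factor $n^{\Omega(1/k)}$ for depth four cannot be removed, at that depth or at any other constant depth. For $t\ge4$ our ratio cannot be improved to $n^{o(1)}$ unless $\W2=\fpt$.

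\smallskip
We also determine how the running time depends on $\varepsilon$. At depths $2d$ and $2d+1$ the algorithm takes time $f(k)n^{O((1/\varepsilon)^{d-1})}$, and we prove that the power $d-1$ is optimal under the randomized $k$-\Clique{} Hypothesis. The algorithm reduces every depth to \SetCover{} by running the greedy algorithm on many gates at once. The lower bound combines hashing with nested list-recoverable codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

\SetCover{} asks for a satisfying assignment of minimum weight for a monotone CNF formula. Allowing $t$ alternating layers of AND and OR gates gives the Minimum Monotone Satisfying Assignment problem $\MMSA_t$~\cite{abmp,ds}. Depth three is Red-Blue Set Cover, and depth four contains the minimization version of Label Cover. Write $n$ for the size of the circuit. At depth two, the greedy algorithm has ratio $O(\log n)$~\cite{johnson}. At depth three, a ratio of $2^{\log^{1-o(1)}n}$ is already $\mathsf{NP}$-hard~\cite{ds}. For general $t$, Chlamt\'a\v{c}, Makarychev, and Vakilian~\cite{cmv} achieve ratio $n^{1-\delta_t}$ in polynomial time, where $\delta_t$ is exponentially small in $t$.

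Parameterized by the weight $k$, these problems are central to the $\mathsf W$-hierarchy: $k$-$\MMSA_t$ is $\W{t}$-complete for every even $t$~\cite{df}. One therefore asks how well they can be approximated in fixed-parameter tractable (FPT) time, that is, in time $f(k)n^{O(1)}$ for a computable $f$.

For several years the hardness factors had exponents that decay with $k$. For $k$-\SetCover{} they were $(\log n)^{1/\operatorname{poly}(k)}$~\cite{klm} and $(\log n/\log\log n)^{1/k}$~\cite{lin}. Guruswami and Ren~\cite{gr} removed this loss and proved $\W1$-hardness for the factor $\log n/\log\log n$. Near-logarithmic hardness was found independently by Lin and Zheng~\cite{lz} and, as both papers report, by Karthik. In FPT time, depth three reduces to depth two. At depth four, the hashing reduction of Marx~\cite{marx}, revisited by Guruswami, Lin, Ren, and Zheng~\cite{glrz}, gives $\W2$-hardness for a factor $n^{\Omega(1/k)}$. To our knowledge, no FPT algorithm was known to improve on the polynomial-time ratios for any $t\ge4$. So the higher levels have a gap of the kind just closed at depth two: a constant in the exponent of the algorithms, and $1/k$ in the exponent of the hardness.

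\begin{question}\label{q}
Are there constants $t$ and $\delta>0$ such that $k$-$\MMSA_t$ has no FPT $n^{\delta}$-approximation?
\end{question}

\paragraph{Our results.}
The answer is no, unconditionally.

\begin{theorem}\label{thm:fpt}
Fix $t\ge2$ and let $d=\lfloor t/2\rfloor$. For every $\varepsilon\in(0,1)$, $k$-$\MMSA_t$ can be approximated within a factor $n^{\varepsilon}$ in deterministic time $f(k)\,n^{O((1/\varepsilon)^{d-1})}$. The constant in the exponent depends only on $t$.
\end{theorem}

For $t\ge4$, the known reduction excludes FPT ratios $n^{o(1)}$ unless $\W2=\fpt$ (Lemma~\ref{lem:known}). Thus all these levels have the same approximability threshold.

The algorithm needs superpolynomial time only to remove a factor polynomial in $k$ from the ratio. It also handles threshold gates.

\begin{theorem}\label{thm:poly}
For every $t$ and $\varepsilon>0$ there are a constant $c$ and a polynomial-time algorithm that, given a satisfiable monotone circuit $C$ of size $n$ and depth $t$ with AND, OR, and threshold gates, finds a satisfying assignment of weight at most $\OPT(C)^{c}\,n^{\varepsilon}$.
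\end{theorem}

Our third result shows that the exponent in Theorem~\ref{thm:fpt} is almost optimal at every depth. So although the threshold is the same for all $t\ge4$, the cost of approaching it grows strictly with every two layers.

\begin{theorem}\label{thm:lower}
Assume the randomized $k$-\Clique{} Hypothesis. Fix $t\ge4$ and $\gamma\in(0,1)$, and let $d=\lfloor t/2\rfloor$. For all sufficiently small $\varepsilon>0$ and every function $f$, no algorithm approximates $k$-$\MMSA_t$ within a factor $n^{\varepsilon}$ in time $f(k)\,n^{(1/\varepsilon)^{d-1-\gamma}}$.
\end{theorem}

Table~\ref{tab} compares these theorems with earlier work. They give no new bound for \SetCover{} itself, and they leave open the case of monotone formulas of unbounded depth.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\textbf{Ratio}&\textbf{Running time}&\textbf{Status}&\textbf{Reference}\\\hline
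$n^{1-\delta_t}$&$n^{O(1)}$&achievable&\cite{cmv}\\
$k^{O(1)}n^{\varepsilon}$&$n^{O(1)}$&achievable&Theorem~\ref{thm:poly}\\
$n^{\varepsilon}$&$f(k)n^{O((1/\varepsilon)^{d-1})}$&achievable&Theorem~\ref{thm:fpt}\\\hline
$n^{o(1)}$&$f(k)n^{O(1)}$&excluded by $\W2\ne\fpt$&\cite{marx,glrz}\\
$n^{\varepsilon}$&$f(k)n^{(1/\varepsilon)^{d-1-\gamma}}$&excluded by Definition~\ref{def:hyp}&Theorem~\ref{thm:lower}
\end{tabular}
\caption{Approximability of $k$-$\MMSA_t$ for fixed $t\ge4$, with $d=\lfloor t/2\rfloor$.}\label{tab}
\end{table}

\paragraph{Connection to other covering problems.}
Theorem~\ref{thm:poly} yields an FPT $n^\varepsilon$-approximation for every problem whose feasibility is expressed by efficiently constructible monotone threshold circuits of constant depth. Indeed, we apply it with $\varepsilon/2$, and use exhaustive search when $k^c>n^{\varepsilon/2}$. One example is Target Set Selection with a fixed number of activation rounds. Another is the problem of minimizing a set $X$ subject to any fixed first-order sentence in which $X$ occurs only positively.

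\paragraph{Proof overview.}
We illustrate the algorithm at depth four. Write $C=\bigwedge_u\bigvee_v g_{u,v}$, where each $g_{u,v}$ is a \SetCover{} instance, and let $X$ be an unknown solution of weight $k$. The greedy algorithm handles any one instance that $X$ satisfies. The difficulty is that we do not know which instances these are, and that their covers must share variables.

We run the greedy algorithm on all instances at once. Call a variable \emph{useful} for an unfinished instance if it covers a $1/k$ fraction of what remains there. Keep adding variables that are useful for an $n^{-1/r}$ fraction of the instances. This stops after $O(kn^{1/r}\log n)$ steps. Now, for each variable $x$, start again on the instances for which $x$ is still useful. They form less than an $n^{-1/r}$ fraction, so the recursion has depth less than $r$. We obtain one small set $Y_z$ for each sequence $z$ of fewer than $r$ variables.

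If $X$ satisfies an unfinished instance, then some member of $X$ is useful for it. Hence every instance satisfied by $X$ is satisfied by a \emph{single} set $Y_z$ whose sequence $z$ lies in $X$, and there are at most $k^r$ such sequences. Taking the sets $Y_z$ as new variables turns each $g_{u,v}$ into an OR. The circuit becomes a \SetCover{} instance with optimum at most $k^r$. Repeating this step handles larger depth.

The progress measure is that of greedy submodular cover~\cite{wolsey}. Indexing a small family of sets by a few elements of an unknown solution is in the spirit of the container method~\cite{kw,bms,st}.

For the lower bound, we start from the reduction of~\cite{marx,glrz}, in which one OR gate guesses the hash values of all $k$ parts of a solution. For a gap $h$ this costs a factor $h^{O(k)}$ in size. We instead arrange the $k$ vertices of a clique in a tree of depth $d-1$ and arity $m=k^{1/(d-1)}$, and let each OR layer guess the hash values of about $m$ subtrees. A short hash identifies the contents of a subtree only if few contents are possible. We ensure this with a list-recoverable code whose encoding can itself be checked through hash values. List recovery was used for gap \SetCover{} in~\cite{lz}. Our bound on the list size adapts the subgrid argument for tensor codes~\cite{ggr,hrw}.

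\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Monotone circuits]
A \emph{monotone circuit} is a directed acyclic graph without parallel edges, with a designated output. Its vertices are Boolean variables, OR gates, and threshold gates. A gate with threshold $\theta$ is true if at least $\theta$ of its inputs are true. Here $\theta$ is at most the fan-in, and equality gives an AND gate. The \emph{size} is the number of vertices. The \emph{threshold depth} is the largest number of threshold gates, including AND gates, on a directed path.

We identify an assignment with its set $X$ of true variables and call $|X|$ its \emph{weight}. We write $\OPT(C)$ for the least weight of a satisfying assignment of $C$.
\end{definition}

\begin{definition}[$k$-$\MMSA_t$]
An instance consists of an integer $k$ and a monotone circuit $C$ of size $n$ with $t$ alternating layers of AND and OR gates, starting with an AND at the output. An algorithm \emph{approximates the problem within a factor $\rho$} if it returns a satisfying assignment of weight at most $\rho k$ whenever $\OPT(C)\le k$.
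\end{definition}

\begin{definition}[Randomized $k$-\Clique{} Hypothesis]\label{def:hyp}
There is $\eta>0$ such that, for all sufficiently large $k$, no bounded-error randomized algorithm decides in time $O(q^{\eta k})$ whether a $q$-vertex graph has a $k$-clique.
\end{definition}

We use this hypothesis because the Exponential Time Hypothesis has been refuted; see~\cite{mit}. It does not fix the value of $\eta$, so it is consistent with the recent faster algorithms for $k$-\Clique{} discussed in~\cite{note}.

The next lemma is due to~\cite{marx,glrz}. We include a proof of the form we quote.

\begin{lemma}\label{lem:known}
Let $\alpha$ be a computable nonincreasing function tending to $0$. Unless $\W2=\fpt$, no FPT algorithm approximates $k$-$\MMSA_4$ within a factor $n^{\alpha(n)}$.
\end{lemma}
\begin{proof}
Take a $k$-\SetCover{} instance with sets $S_1,\dots,S_q$ and universe $U$, padded so that $|U|\le q$. Form the circuit
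\[
 \bigwedge_{\substack{p\le q^{1/k}\\ p\text{ prime}}}\ \bigvee_{\phi\in\mathbb Z_p^k}\ \bigwedge_{e\in U}\ \bigvee_{\substack{j:\ e\in S_j\\ j\bmod p\,\in\{\phi_1,\dots,\phi_k\}}}y_j .
\]
Its size $n$ satisfies $q\le n\le q^{O(1)}$, and every cover by $k$ sets satisfies it. Conversely, let $Y$ be a satisfying assignment of weight at most $q^{1/(3k)}$. At most $q^{2/(3k)}\log_2q$ primes divide a difference of two distinct indices in $Y$. So, for large $q$, some prime $p\le q^{1/k}$ divides none of them. For this $p$, a satisfied branch $\phi$ selects at most $k$ members of $Y$, and they cover $U$. Finally, $kn^{\alpha(n)}\le q^{1/(3k)}$ once $q$ exceeds a computable function of $k$. Smaller instances can be solved by exhaustive search.
\end{proof}

The lower bound uses a standard property of random unbalanced expanders.

\begin{lemma}\label{lem:exp}
Let $a\ge1$, $b=8a$, and $|\Sigma|=q\ge2^{10}$. With probability at least $2/3$, a uniformly random map $\Gamma:\Sigma^a\to\Sigma^b$ has the following property. For every $S\subseteq\Sigma^a$ with $|S|\le\sqrt q$, there are sets $J_S(u)\subseteq[b]$ of size $b/2$, one for each $u\in S$, such that
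\[
 u\ne u',\quad j\in J_S(u)\cap J_S(u')\qquad\Longrightarrow\qquad \Gamma(u)_j\ne\Gamma(u')_j .
\]
\end{lemma}
\begin{proof}
Join each $u$ to the $b$ pairs $(j,\Gamma(u)_j)$. Fix a set of $s\le\sqrt q$ inputs and reveal its $bs$ pairs one at a time. Each repeats an earlier pair with conditional probability at most $q^{-1/2}$. So the set has fewer than $bs/2$ neighbors with probability at most $2^{bs}q^{-bs/4}$. Summing over all sets gives a failure probability of at most
\[
 \sum_{s\ge1}q^{as}2^{bs}q^{-bs/4}=\sum_{s\ge1}(2^8/q)^{as}\le1/3 .
\]
If no set fails, apply Hall's theorem with $b/2$ copies of each $u\in S$.
\end{proof}

\section{A Reduction from Bounded-Depth \MMSA{} to \SetCover{}}\label{sec:alg}

Fix integers $n,k\ge3$ and $r\ge2$, and put $B=\lceil n^{1/r}\rceil$. Let $C$ be a monotone circuit on a variable set $V$, with threshold depth $d\ge2$. Assume that $C$ has at most $n$ gates and that every threshold gate has at most $n$ inputs. We allow $|V|>n$, so that the construction can be repeated. We build a circuit $C'$ of threshold depth at most $d-1$.

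\paragraph{The construction.}
Let $\mathcal G$ be the set of threshold gates that have no threshold gate below them. Each input of a gate $g\in\mathcal G$ computes an OR of variables. If $g$ has threshold $\theta_g$, define its \emph{deficit} at $Y\subseteq V$ by
\[
 \Delta_g(Y)=\max\bigl\{0,\ \theta_g-\#\{\text{inputs of $g$ that are true under $Y$}\}\bigr\}.
\]
This is an integer between $0$ and $n$. It does not increase as $Y$ grows, and it vanishes exactly when $Y$ satisfies $g$. A variable $x$ is \emph{useful for $g$ at $Y$} if
\[
 \Delta_g(Y)>0\qquad\text{and}\qquad \Delta_g(Y\cup\{x\})\le(1-1/k)\,\Delta_g(Y).
\]

Write $V^{<r}$ for the set of sequences over $V$ of length less than $r$, including the empty sequence. For each $z\in V^{<r}$ we define a set of gates $\mathcal G_z$ and a set of variables $Y_z$. For the empty sequence, let $\mathcal G_z=\mathcal G$. Given $\mathcal G_z$, proceed as follows.
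\begin{enumerate}
\item Start with $Y=\varnothing$. If $\mathcal G_z$ is nonempty, repeatedly add to $Y$ a variable that is useful at the current $Y$ for at least $|\mathcal G_z|/B$ gates of $\mathcal G_z$, until there is no such variable. Let $Y_z$ be the final set.
\item For each $x\in V$, let $\mathcal G_{zx}$ consist of the gates of $\mathcal G_z$ for which $x$ is useful at $Y_z$.
\end{enumerate}

The circuit $C'$ has the variables in $V$ and a new variable $y_z$ for each $z\in V^{<r}$. Each gate $g\in\mathcal G$ is disconnected from its inputs and becomes
\begin{equation}\label{eq:replace}
 \bigvee_{z:\ Y_z\text{ satisfies }g}y_z .
\end{equation}
All other gates are unchanged.

Every threshold gate that remains had a threshold gate below it in $C$. Hence $C'$ has threshold depth at most $d-1$. It still has at most $n$ gates, and its threshold gates still have at most $n$ inputs. We will use the inequality
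\begin{equation}\label{eq:count}
 s+(1+s+\dots+s^{r-1})\le s^r\qquad(s\ge3,\ r\ge2).
\end{equation}
In particular, $C'$ has at most $\max\{3,|V|\}^r$ variables.

\begin{lemma}\label{lem:useful}
Let $g\in\mathcal G$.
\begin{enumerate}
\item[(i)] If a set $X$ of weight at most $k$ satisfies $g$ and $Y$ does not, then some $x\in X$ is useful for $g$ at $Y$.
\item[(ii)] If variables are added to a set one at a time, at most $1+k\ln n$ of them are useful for $g$ when they are added.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), at least $\Delta_g(Y)$ inputs of $g$ are true under $X$ and false under $Y$. Each is an OR of variables, so a single member of $X$ makes it true. Some member of $X$ therefore makes at least $\Delta_g(Y)/k$ of them true.

For (ii), just before the $j$-th useful addition the deficit is at least $1$ and at most $n(1-1/k)^{j-1}$. Thus $j-1\le k\ln n$.
\end{proof}

\paragraph{Completeness.}
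Suppose $X$ satisfies $C$ and $|X|\le k$. Let
\[
 X'=X\cup\{y_z:z\in X^{<r}\},
\]
so that $|X'|\le k^r$ by~\eqref{eq:count}.

Take a gate $g\in\mathcal G$ that $X$ satisfies. We find $z\in X^{<r}$ such that $Y_z$ satisfies $g$. Begin with the empty sequence $z$, for which $g\in\mathcal G_z$. If $Y_z$ does not satisfy $g$, Lemma~\ref{lem:useful}(i) gives $x\in X$ with $g\in\mathcal G_{zx}$, and we move to $zx$. The stopping rule guarantees that $|\mathcal G_{zx}|<|\mathcal G_z|/B$. After $r$ moves, $g$ would belong to a set of size less than $n/B^r\le1$. So the process ends in fewer than $r$ moves.

It follows that $X'$ satisfies the replacement~\eqref{eq:replace} of every gate in $\mathcal G$ that $X$ satisfies. By monotonicity, $X'$ satisfies $C'$. Thus $\OPT(C')\le k^r$.

\paragraph{Soundness.}
Suppose $\mathcal G_z$ is nonempty. Each variable of $Y_z$ was useful for at least $|\mathcal G_z|/B$ gates when it was added. By Lemma~\ref{lem:useful}(ii), each gate is counted in this way at most $1+k\ln n$ times. Hence, for every $z$,
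\begin{equation}\label{eq:loss}
 |Y_z|\le B(1+k\ln n)\le 4k\,n^{1/r}\ln n .
\end{equation}
Given any satisfying assignment $X'$ of $C'$, put
\[
 Y=(X'\cap V)\cup\bigcup_{y_z\in X'}Y_z .
\]
Whenever $X'$ satisfies~\eqref{eq:replace}, the set $Y$ satisfies $g$. By monotonicity, $Y$ satisfies $C$. Its weight is at most $4k\,n^{1/r}\ln n\cdot|X'|$.

\paragraph{Construction time.}
Each $Y_z$ is computed in time polynomial in $|V|$, $n$, and $\log k$. The construction of $C'$, and the passage from $X'$ to $Y$, therefore take time $|V|^{r}(|V|+n+\log k)^{O(1)}$.

\medskip
Repeating the construction gives the following bound.

\begin{lemma}\label{lem:iterate}
Fix $d\ge1$. Given $r\ge2$, a monotone circuit $C$ of size at most $n$ and threshold depth at most $d$, and an integer $k$ with $\max\{3,\OPT(C)\}\le k\le n$, we can find in time $n^{O(r^{d-1})}$ a satisfying assignment of weight at most
\[
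 k^{2r^{d-1}}(4\ln n)^d\,n^{(d-1)/r}.
\]
\end{lemma}
\begin{proof}
Put $k_j=k^{r^j}$. Apply the construction with weight bounds $k_0,\dots,k_{d-2}$ in turn, stopping early if the threshold depth drops to one. The resulting circuit has at most $n^{r^{d-1}}$ variables, threshold depth at most one, and optimum at most $k_{d-1}$. It is therefore an OR of variables and of threshold gates whose inputs are ORs of variables. If $C$ is an instance of $\MMSA_{2d}$, it is just a \SetCover{} instance.

Try each single variable. Also, for each threshold gate, start from the empty set and add useful variables for as long as possible, using the weight bound $k_{d-1}$. By Lemma~\ref{lem:useful}, one of these attempts satisfies the circuit and has weight at most $1+k_{d-1}\ln n$.

Translate this assignment back to $C$. By~\eqref{eq:loss}, the result has weight at most
\[
 (4\ln n)^d\,n^{(d-1)/r}\prod_{j=0}^{d-1}k_j ,
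\]
and $\sum_{j<d}r^j\le2r^{d-1}$. Every step takes time $n^{O(r^{d-1})}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let $r=\lceil2d/\varepsilon\rceil$. If $t=2d$, the circuit has threshold depth at most $d$, and we apply Lemma~\ref{lem:iterate} with weight bound $\max\{3,k\}$.

If $t=2d+1$, the bottom layer consists of AND gates, and we first remove it in the standard way. Delete the bottom gates with more than $k$ inputs. Replace each remaining one by a new variable named after its set of inputs, and discard the old variables. The new circuit has depth $2d$, size at most $n$, and optimum at most $2^k$. Its satisfying assignments translate back with a loss of a factor at most $k$. We apply Lemma~\ref{lem:iterate} with weight bound $\max\{3,2^k\}$.

In both cases we obtain weight at most $g(k)(4\ln n)^dn^{\varepsilon/2}$ for a computable $g$. This is at most $kn^\varepsilon$ once $n$ exceeds a computable function of $k$. For smaller $n$ we use exhaustive search.
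\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $\varepsilon<1$. After exhaustive search, we may also assume that $\OPT(C)\ge3$ and $(4\ln n)^t\le n^{\varepsilon/2}$. Run the algorithm of Lemma~\ref{lem:iterate} with $d=t$ and $r=\lceil2t/\varepsilon\rceil$ for every $k=3,\dots,n$. Return the lightest satisfying assignment found. The run with $k=\OPT(C)$ proves the theorem with $c=2r^{t-1}$.
\end{proof}

\section{A Reduction from $k$-\Clique{} to Bounded-Depth \MMSA{}}\label{sec:lower}

Fix integers $d,T\ge2$. Let $a$ be sufficiently large in terms of $d$ and $T$, and put
\[
 b=8a,\qquad c=a+b,\qquad m=a^T,\qquad D=d-2,\qquad k=m^{d-1}.
\]
Let $G=(\Sigma,E)$ be a simple graph on $\Sigma=\{0,\dots,q-1\}$, where $q$ is sufficiently large in terms of $a$. Set
\[
 h=\lfloor q^{1/(am)}\rfloor .
\]
Constants in $O(\cdot)$ may depend on $d$ and $T$, and those in $O_a(\cdot)$ also on $a$.

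We build an instance of $\MMSA_{2d}$ whose optimum is $O_a(1)$ if $G$ has a $k$-clique. Otherwise its optimum exceeds $h/2$ with probability at least $2/3$. The only random choice is a uniformly random map $\Gamma:\Sigma^a\to\Sigma^b$.

\paragraph{The encoding.}
We first describe a network that applies $\Gamma$ along each of $T$ axes in turn. For $0\le i\le T$, its \emph{registers} in layer $i$ are indexed by $[b]^i\times[a]^{T-i}$. The $m$ registers in layer $0$ hold the input. For $1\le i\le T$ and $(\beta,\alpha)\in[b]^{i-1}\times[a]^{T-i}$, there is a \emph{node} in layer $i$. It reads the $a$ registers $(\beta,\cdot,\alpha)$ in layer $i-1$, applies $\Gamma$, and writes the result to the $b$ registers $(\beta,\cdot,\alpha)$ in layer $i$. Each node thus has $c$ registers. The total number of registers is $W\le8^{T+1}m$, and there are fewer than $W$ nodes.

An \emph{address} of level $j\in\{0,\dots,D\}$ is a sequence $\pi=(\ell,\nu_1,\dots,\nu_j)$, where $\ell\in[m]$ and the $\nu_i$ are nodes. An \emph{array at $\pi$} is a matrix over $\Sigma$ with $c^j$ rows and $m^{D-j}$ columns.

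Let $z$ be an array at an address $\pi$ of level $j<D$. Cut its columns into $m$ consecutive blocks of equal size and place these in the input registers. Run the network separately on each entry position. Every register then holds a $c^j\times m^{D-j-1}$ matrix. For a node $\nu$, let $z^\nu$ be the matrix obtained by stacking the contents of its $c$ registers. This is an array at $\pi\nu$.

Introduce a Boolean variable $y_{\pi,z}$ for each address $\pi$ of level $D$ and each array $z$ at $\pi$. Encode an array as a set of variables by
\[
 X_\pi(z)=\begin{cases}\{y_{\pi,z}\}&\text{if $\pi$ has level $D$},\\[2pt]
 \bigcup_\nu X_{\pi\nu}(z^\nu)&\text{otherwise.}\end{cases}
\]

For a prime $p$, the \emph{hash} of a row $(z_0,z_1,\dots)$ is $\sum_iz_iq^i\bmod p$, as in~\cite{kr}. The hash of a matrix is the vector of the hashes of its rows. Note that the hash of an array can be computed from the hashes of its $m$ blocks.

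\paragraph{The construction.}
A \emph{column condition} $P$ at an address specifies a set of allowed values for each column of an array. For a prime $p$, an address $\pi$, a hash value $\phi$, and a column condition $P$, we define a formula $Q_p(\pi,\phi,P)$.

If $\pi$ has level $D$, the formula is the OR of all $y_{\pi,z}$ such that $z$ has hash $\phi$ and obeys $P$. Otherwise it is
\begin{equation}\label{eq:open}
 Q_p(\pi,\phi,P)=\bigvee_{\psi}\ \bigwedge_{\nu}Q_p(\pi\nu,\psi^\nu,P^\nu).
\end{equation}
Here $\psi$ ranges over the assignments of hash values to the $W$ registers for which the values on the input registers combine to $\phi$. The vector $\psi^\nu$ stacks the values on the registers of $\nu$. The condition $P^\nu$ requires the output registers of $\nu$ to be obtained from its input registers by applying $\Gamma$ at each entry position. If $\nu$ is in layer $1$, it also requires the columns of its input registers to obey the corresponding parts of $P$. Both requirements concern each column separately, so $P^\nu$ is a column condition.

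Divide the $k$ positions of a clique into $m$ consecutive groups of size $m^D$. We view the vertices chosen for group $\ell$ as an array at the address $(\ell)$. Let $s\in[k]$ be a position in group $\ell$. For $u\in\Sigma$ and $\phi\in\mathbb Z_p^m$, write $Q_{p,\phi}(s,u)$ for $Q_p((\ell),\phi_\ell,P)$, where $P$ requires only that position $s$ hold $u$. The final formula is
\begin{equation}\label{eq:final}
 C=\bigwedge_{\substack{p\le q^{1/m}\\p\text{ prime}}}\ \bigvee_{\phi\in\mathbb Z_p^m}\ \bigwedge_{1\le s<s'\le k}\ \bigvee_{(u,v):\,uv\in E}\bigl(Q_{p,\phi}(s,u)\wedge Q_{p,\phi}(s',v)\bigr).
\end{equation}

\paragraph{Completeness.}
Suppose an array $z$ at $\pi$ has hash $\phi$ and obeys $P$. Then $X_\pi(z)$ satisfies $Q_p(\pi,\phi,P)$. This follows by downward induction on the level, taking $\psi$ in~\eqref{eq:open} to be the true hashes of the registers.

Now list the vertices of a $k$-clique as arrays $x_1,\dots,x_m$, and let $X=\bigcup_\ell X_{(\ell)}(x_\ell)$. For each $p$, choose $\phi_\ell$ to be the hash of $x_\ell$. For each pair $s<s'$, choose $u$ and $v$ to be the vertices in those positions. This shows that $X$ satisfies $C$. Hence $\OPT(C)\le mW^D$, for every choice of $\Gamma$.

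\paragraph{Soundness.}
Assume that $\Gamma$ has the property in Lemma~\ref{lem:exp}, and fix the sets $J_S(u)$. Let $Y$ be an assignment of weight at most $h$, and define the lists
\[
 \Lambda_\pi=\{z:X_\pi(z)\subseteq Y\}.
\]
At levels below $D$, we have $z\in\Lambda_\pi$ if and only if $z^\nu\in\Lambda_{\pi\nu}$ for every $\nu$. We first show that all the lists are short.

\begin{lemma}\label{lem:lists}
For every address $\pi$, $|\Lambda_\pi|\le q^{1/(3m)}$.
\end{lemma}
\begin{proof}
Put $M=Wc^Dm^D$ and $\rho=\lfloor\log_2M\rfloor+1=O(\log a)$. Let $\pi$ have level less than $D$, and suppose that $|\Lambda_{\pi\nu}|\le H$ for all $\nu$, where $1\le H\le\sqrt q$. We claim that
\begin{equation}\label{eq:lists}
 |\Lambda_\pi|\le 2^b\,b^M\,H^{\rho^{T-1}}.
\end{equation}

Consider a node $\nu$ and an entry position $e$ of a register. There are at most $M$ such pairs. Each member of $\Lambda_{\pi\nu}$ specifies a tuple in $\Sigma^a$ at position $e$ of the input registers of $\nu$. Let $S(\nu,e)$ be the set of these tuples. It has size at most $H$.

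Take $z\in\Lambda_\pi$, and let $u_{\nu,e}\in S(\nu,e)$ be the tuple specified by $z^\nu$. The set $J_{S(\nu,e)}(u_{\nu,e})$ contains half of $[b]$, so $\rho$ independent random elements of $[b]$ miss it with probability $2^{-\rho}<1/M$. Hence some $R\subseteq[b]$ of size at most $\rho$ meets all these sets. Record the following data:
\begin{itemize}
\item the set $R$;
\item an index $j_{\nu,e}\in R\cap J_{S(\nu,e)}(u_{\nu,e})$ for every pair $(\nu,e)$;
\item the array $z^\nu$ for every node $\nu$ in layer $T$ whose index lies in $R^{T-1}$.
\end{itemize}
The right side of~\eqref{eq:lists} bounds the number of possible records. It remains to show that the record determines $z$.

We show by downward induction on $i$ that it determines the registers in layer $i$ with indices in $R^i\times[a]^{T-i}$. For $i=T$ these are part of the record. Suppose they are known for some $i\ge1$. Take a node $\nu=(\beta,\alpha)$ in layer $i$ with $\beta\in R^{i-1}$, and a position $e$. Let $j=j_{\nu,e}$. The output register $(\beta,j,\alpha)$ is known, so $\Gamma(u_{\nu,e})_j$ is known. By Lemma~\ref{lem:exp}, only one $u\in S(\nu,e)$ has this value of $\Gamma(u)_j$ and satisfies $j\in J_{S(\nu,e)}(u)$. This determines $u_{\nu,e}$. Varying $\nu$ and $e$ gives all the required registers in layer $i-1$. At $i=0$ we obtain $z$, which proves~\eqref{eq:lists}.

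The lists at level $D$ have size at most $h$. Since $a$ is large, $\rho^{(T-1)D}\le a/4$. Applying~\eqref{eq:lists} up to $D$ times bounds every list by $O_a(h^{a/4})\le q^{1/(3m)}$. In particular, the requirement $H\le\sqrt q$ holds at each step.
\end{proof}

Call a prime \emph{good} if, among all rows of all arrays in all the lists, distinct rows of equal length have distinct hashes. By Lemma~\ref{lem:lists}, there are $O_a(q^{2/(3m)})$ pairs of such rows. Each pair gives a nonzero difference of absolute value less than $q^k$, which has at most $k\log_2q$ prime divisors. There are $\Omega(q^{1/m}/\log q)$ primes up to $q^{1/m}$, so one of them is good.

\begin{lemma}\label{lem:open}
If $p$ is good and $Y$ satisfies $Q_p(\pi,\phi,P)$, then some $z\in\Lambda_\pi$ has hash $\phi$ and obeys $P$.
\end{lemma}
\begin{proof}
At level $D$ this is the definition. At a lower level, take a satisfied branch $\psi$ of~\eqref{eq:open}. By induction, each node $\nu$ has an array $w_\nu\in\Lambda_{\pi\nu}$ that has hash $\psi^\nu$ and obeys $P^\nu$. If two nodes share a register, their arrays give it contents with the same hash. Since $p$ is good, these contents are equal.

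Let $z$ be the array formed by the input registers. By the conditions $P^\nu$, every node computes correctly. Thus $w_\nu=z^\nu$ for every $\nu$, and so $z\in\Lambda_\pi$. The conditions in layer $1$ show that $z$ obeys $P$. The restriction on $\psi$ shows that its hash is $\phi$.
\end{proof}

Now suppose that $Y$ satisfies $C$. Take a good prime $p\le q^{1/m}$ and a satisfied branch $\phi$ of~\eqref{eq:final}. Each list $\Lambda_{(\ell)}$ has at most one member with hash $\phi_\ell$, because $p$ is good. It has at least one, by Lemma~\ref{lem:open}. These members assign a vertex to each of the $k$ positions. Applying Lemma~\ref{lem:open} to each pair $s<s'$ shows that the vertices in positions $s$ and $s'$ are adjacent. So $G$ has a $k$-clique. Consequently, $\OPT(C)>h$ when $G$ has no $k$-clique.

\paragraph{Depth and construction time.}
Each $Q_{p,\phi}(s,u)$ has $2D+1$ alternating layers, starting with an OR.

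If $D\ge1$, distribute the two-input AND in~\eqref{eq:final} over the two ORs below it, and merge adjacent gates of the same type. This gives an equivalent formula with $3+(2D+1)=2d$ layers.

If $D=0$, each $Q_{p,\phi}(s,u)$ is a single variable or is false. Delete the false terms, and replace each conjunction of two variables by a new variable named after the pair. This gives four layers. A clique now yields weight $\binom k2$. Any satisfying assignment of the new formula yields one of $C$ with at most twice the weight.

In both cases, with $K=k^2W^D$, we have an instance of $\MMSA_{2d}$ in which we must distinguish
\begin{equation}\label{eq:gap}
 \OPT\le K\qquad\text{from}\qquad\OPT>h/2 .
\end{equation}
Adding a bottom layer of one-input AND gates gives the same gap at depth $2d+1$.

The OR in~\eqref{eq:open} has at most $p^{Wc^D}\le q^{8^{T+1}c^D}$ inputs, and the ORs at level $D$ have at most $q^{c^D}$. Every gate displayed in~\eqref{eq:final} has at most $q^2$ inputs. A column condition can be listed in time $O_a(q^{c^D+1})$. Since the depth is constant, the size $n$ and the construction time are at most
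\begin{equation}\label{eq:size}
 q^{O(a^D)}\le q^{a^d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $T$ with $\gamma T\ge d+(d+2)(d-1)+1$. For a small $\varepsilon>0$, let
\[
 a=\lfloor\varepsilon^{-1/(T+d+2)}\rfloor,\qquad\text{so that}\qquad a^{T+d+2}\le1/\varepsilon\le(2a)^{T+d+2}.
\]
Apply the reduction to $k$-\Clique{} with $k=a^{T(d-1)}$. By~\eqref{eq:size}, for large $q$ we have
\[
 Kn^\varepsilon\le Kq^{1/(a^2m)}<h/2 .
\]
An $n^\varepsilon$-approximation therefore distinguishes the two cases in~\eqref{eq:gap}. It decides $k$-\Clique{} with error probability at most $1/3$.

Suppose it runs in time $f(K)n^{(1/\varepsilon)^{d-1-\gamma}}$. Since $K$ does not depend on $q$, the total time is $O_a(q^\lambda)$, where
\[
 \lambda=a^d(2a)^{(T+d+2)(d-1-\gamma)}=O\bigl(a^{T(d-1)-1}\bigr)=O(k/a).
\]
As $\varepsilon$ tends to $0$, both $a$ and $k$ tend to infinity. So for all sufficiently small $\varepsilon$ we have $\lambda<\eta k$, contradicting Definition~\ref{def:hyp}.
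\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{abmp} M. Alekhnovich, S. Buss, S. Moran, and T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. \emph{J. Symb. Log.}, 2001.
\bibitem{bms} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 2015.
\bibitem{cmv} E. Chlamt\'a\v{c}, Y. Makarychev, and A. Vakilian. Approximating Red-Blue Set Cover and Minimum Monotone Satisfying Assignment. \emph{APPROX}, 2023.
\bibitem{ds} I. Dinur and S. Safra. On the hardness of approximating label-cover. \emph{Inf. Process. Lett.}, 2004.
\bibitem{df} R. Downey and M. Fellows. \emph{Parameterized Complexity}. Springer, 1999.
\bibitem{ggr} P. Gopalan, V. Guruswami, and P. Raghavendra. List decoding tensor products and interleaved codes. \emph{SIAM J. Comput.}, 2011.
\bibitem{glrz} V. Guruswami, B. Lin, X. Ren, and X. Zheng. On the approximability of parameterized minimum monotone satisfying assignment. arXiv:2607.06852, 2026.
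\bibitem{gr} V. Guruswami and X. Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.
\bibitem{hrw} B. Hemenway, N. Ron-Zewi, and M. Wootters. Local list recovery of high-rate tensor codes and applications. \emph{FOCS}, 2017.
\bibitem{johnson} D. Johnson. Approximation algorithms for combinatorial problems. \emph{J. Comput. Syst. Sci.}, 1974.
\bibitem{kr} R. Karp and M. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 1987.
\bibitem{klm} Karthik C. S., B. Laekhanukit, and P. Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 2019.
\bibitem{kw} D. Kleitman and K. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 1982.
\bibitem{note} B. Laekhanukit (editor). A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique Hypothesis. arXiv:2612.26260, 2026.
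\bibitem{lin} B. Lin. A simple gap-producing reduction for the parameterized set cover problem. \emph{ICALP}, 2019.
\bibitem{lz} B. Lin and X. Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.
\bibitem{marx} D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. Syst. Sci.}, 2013.
\bibitem{mit} MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{st} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 2015.
\bibitem{wolsey} L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica}, 1982.
\end{thebibliography}
\endgroup
\end{document}
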